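\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathrm P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\FS}{g_{\mathrm{FS}}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Geodesic holomorphic gradients and projective bundles]
{Geodesic holomorphic gradients and projective bundles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Derdzinski and Piccione showed that a compact K\"ahler manifold carrying a
geodesic holomorphic gradient, subject to an integrability condition, is a
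bundle of complex projective spaces, and they determined its metric. We reprove
their classification by writing down homogeneous coordinates on the fibres and
a fibrewise K\"ahler potential. The same set-up gives their immersion and
dichotomy theorems.
\end{abstract}

\maketitle

\section*{Introduction}

A gradient $v=\nabla\tau$ on a Riemannian manifold is \emph{geodesic} when
$\nabla_vv$ is a multiple of $v$ at each point. By a \emph{triple}
$(M,g,\tau)$ we mean
\begin{equation}\label{trp}
\begin{array}{l}
\text{a compact K\"ahler manifold $(M,g)$ along with a nonconstant real}\\
\text{function $\tau$ whose gradient is geodesic and real-holomorphic.}
\end{array}
\end{equation}
Let $\Sigma^+$ and $\Sigma^-$ be the sets where $\tau$ attains its maximum
$\tau_+$ and its minimum $\tau_-$, and put $M'=M\sm(\Sigma^+\cup\Sigma^-)$.
The nearest-point projections $\pi^\pm:M\sm\Sigma^\mp\to\Sigma^\pm$ are well
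defined submersions (Lemma~\ref{lin}), and one may ask whether
\begin{equation}\label{int}
\cZ=\Ker d\pi^++\Ker d\pi^-\quad\text{is an integrable distribution on }M'.
\end{equation}

Derdzinski and Piccione \cite[Theorem 17.4]{DP} proved that \eqref{int}
characterizes the \emph{horizontal extensions of CP triples}. These are bundles
of projective spaces with metrics of a specific form, recalled in
Section~\ref{ex}. Theorem~\ref{main} below is their classification, in both
directions and including the description of the metric. Their other two main
results \cite[Theorems 15.1 and 19.1]{DP}, which do not assume \eqref{int},
appear as Theorems~\ref{imm} and~\ref{dic}.

The classification takes three steps. First, $M'$ is the complement of the zero
section in both normal bundles of $\Sigma^\pm$. Following one invariant
$2$-form to the two ends of the gradient flow, we get
\[
(\pi^+)^*\omega-(\pi^-)^*\omega=dd^c\log\rho,
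\]
where $\omega$ is the K\"ahler form and $\rho$ is the norm in the normal bundle
of $\Sigma^-$. Second, under \eqref{int}, a fibre of $\pi^+$ and a fibre of
$\pi^-$ through a common point supply homogeneous coordinates $[\xi:\eta]$ on a
leaf of $\cZ$, with $\rho=|\eta|/|\xi|$. Third, the variables $\xi$ and $\eta$
in the displayed identity now separate, and this determines $\omega$.

The proof in \cite{DP}, the only earlier one known to us, studies the
eigenvalues of the Hessian of $\tau$ by means of Jacobi fields. It goes on to
compute the differential of the normal exponential mapping and the normal
curvature, to show that the leaves of $\cZ$ are totally geodesic, and to
recognize them by a separate rigidity theorem, for which model metrics must be
constructed. None of these steps is needed here, and no result of \cite{DP} is
used. The general facts that we quote are listed in Section~\ref{pr}.

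Several ingredients are known. Lemma~\ref{crit} is found in Derdzinski's
classification for complex surfaces \cite{D}, which was preceded by the case of
special K\"ahler-Ricci potentials \cite{DM}. Lemma~\ref{lin} is part of
\cite[Theorem 14.2]{DP}. We obtain it as an elementary instance of the
decomposition of Bia\l ynicki-Birula and Carrell--Sommese \cite{BB,CS}.
Triples are also the circle case of the rigid Hamiltonian torus actions of
Apostolov, Calderbank, Gauduchon and T\o nnesen-Friedman, and
Sections~\ref{vb}--\ref{kf} reprove, in substance, that case of
\cite[Proposition 6]{ACGT}. Those authors go on to a classification under a
semisimplicity hypothesis, not made here. The affine dependence on $\tau$ in
\eqref{aff} goes back to \cite{DH,KS}, and the ``drums'' of \cite{ORSW} are
algebraic relatives of triples. From \cite{DP} we take the use of
projectability, coverings and Reeb stability to produce the base, as well as
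the idea of Section~\ref{dt}. What we have not seen elsewhere is the passage
from these facts to the classification, in Lemma~\ref{coo} and
Section~\ref{ct}.

\section{Preliminaries}\label{pr}

Manifolds are connected and all data are smooth. We write $J$ for the complex
structure, $\omega=g(J\,\cdot\,,\,\cdot\,)$ and $d^cf=-df\circ J$, so that
$dd^c=2i\partial\bar\partial$. A holomorphic bijection between complex
manifolds is a biholomorphism. A continuous mapping that is holomorphic off a
proper analytic subset is holomorphic, by Riemann's extension theorem.

For a Hermitian vector space $V$, the Fubini--Study metric $\FS$ on its space of
lines $\PP V$ makes the projection from the unit sphere a Riemannian
submersion. Thus the K\"ahler form of $2\FS$ pulls back to $dd^c\log|\xi|$ on
$V\sm\{0\}$. Biholomorphisms between projective spaces come from linear
isomorphisms, and isometric ones from unitary isomorphisms. In particular,
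every automorphism of $\PP V$ has a fixed point.

\begin{remark}\label{morse}
Let $\tau$ be a function on a compact K\"ahler manifold with $v=\nabla\tau$
real-holomorphic. Then $u=Jv$ is a holomorphic Killing field commuting with
$v$. Moreover, $\tau$ is a Morse--Bott function, its critical manifolds are
complex submanifolds, and all its level sets are connected. See \cite{F} and
\cite[\S2]{A}.
\end{remark}

\begin{remark}\label{proj}
Let $p$ be a surjective submersion with connected fibres, and $\cZ$ a
distribution containing $\cK=\Ker dp$. Then $dp_x(\cZ_x)$ depends only on
$p(x)$ if and only if $[\cK,\cZ]\subseteq\cZ$, since both conditions say that
local flows of vertical fields preserve $\cZ$. If $\cZ$ is integrable, so is its
image.
\end{remark}

\begin{remark}\label{reeb}
If all leaves of a holomorphic foliation of a compact complex manifold are
compact and simply connected, they are the fibres of a holomorphic submersion
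onto a compact complex manifold. This is Reeb's local stability theorem
\cite[Chapter IV]{CL}, with holomorphic transversals serving as charts of the
leaf space.
\end{remark}

\begin{remark}\label{normal}
Near any point of its base, a Hermitian holomorphic vector bundle has a
\emph{normal trivialization} \cite[Chapter I, \S4]{K}. It consists of
holomorphic base coordinates $w$ centred at the point and holomorphic linear
fibre coordinates $\xi$, such that
\[
|\xi|^2=\textstyle\sum\gamma_{j\bar k}(w)\,\xi^j\bar\xi^k,\qquad
\gamma_{j\bar k}(0)=\delta_{jk},\qquad d\gamma_{j\bar k}(0)=0.
\]
Along $w=0$, the horizontal spaces of the Chern connection are the
$w$-directions. Let $\varphi$ be a function of the norm or, on a direct sum of
two such bundles, of the two norms. Its first $w$-derivatives vanish along
$w=0$. Hence $dd^c\varphi$ has no \emph{mixed components} there: it vanishes on
pairs formed by a horizontal and a vertical vector.
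\end{remark}

\section{Two vector-bundle structures}\label{vb}

Fix a triple $(M,g,\tau)$ and set $v=\nabla\tau$, $u=Jv$, $Q=g(v,v)$. As
$\nabla Q=2\nabla_vv$, the geodesic property of $v$ reads $dQ\wedge d\tau=0$.

\begin{lemma}\label{crit}
The only critical manifolds of $\tau$ are $\Sigma^\pm$, and $Q$ is a function of
$\tau$. For some constant $a>0$, one has $\nabla v=\mp a\,\mathrm{Id}$ on the
normal bundle $N^\pm$ of $\Sigma^\pm$, and the flow of $u$ has least period
$2\pi/a$.
\end{lemma}

\begin{proof}
By Remark~\ref{morse}, there are finitely many critical values, and $Q$ is
constant on each regular level. The regular points form a connected dense set,
so each level $\tau=c\in(\tau_-,\tau_+)$ contains one. At all its regular
points $Q$ has the same positive value, the limit of its values on nearby
levels. Being connected, the level contains no zero of $Q$. This proves the
first sentence.

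Let $\xi\in N^\pm$ be a unit eigenvector of $\nabla v$. Its eigenvalue $\lambda$
is nonzero, as $\tau$ is Morse--Bott. Along a curve with initial velocity $\xi$,
\[
Q=\lambda^2t^2+O(t^3),\qquad \tau-\tau_\pm=\lambda t^2/2+O(t^3).
\]
So $2\lambda$ is the limit of $Q/(\tau-\tau_\pm)$ as $\tau\to\tau_\pm$, and
$\lambda=\mp a_\pm$ with $a_\pm>0$ independent of $\xi$. An isometry is
determined by its $1$-jet at a point, and $\nabla u=J\nabla v$. The least period
of the flow of $u$ therefore equals both $2\pi/a_+$ and $2\pi/a_-$.
\end{proof}

We may replace $g$ by $ag/(\tau_+-\tau_-)$ and $\tau$ by
$(\tau-\tau_-)/(\tau_+-\tau_-)$. Except in Section~\ref{ex} and in the
statements of the theorems, which are unaffected by this change, we assume that
\begin{equation}\label{nrm}
\tau_-=0,\qquad\tau_+=1,\qquad a=1.
\end{equation}
Passing from $\tau$ to $1-\tau$ interchanges the two signs. The flows of $v$
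and $u$, at times $\log|z|$ and $\arg z$, define a holomorphic action
$x\mapsto z\cdot x$ of $\C^*$ on $M$.

\begin{lemma}\label{lin}
The $N^\pm$ are holomorphic vector bundles, and there are biholomorphisms
$L^\pm:M\sm\Sigma^\mp\to N^\pm$, equal to the zero section on $\Sigma^\pm$,
with the following properties.
\begin{enumerate}
\item[(a)] $L^\pm(z\cdot x)=z^{\mp1}L^\pm(x)$.
\item[(b)] The base point of $L^\pm(x)$, that is, the limit of $z\cdot x$ as
$z^{\mp1}\to0$, is the unique point $\pi^\pm(x)$ of $\Sigma^\pm$ nearest to $x$.
\item[(c)] On $M'$, the norm $\rho=|L^-|$ is related to $\tau$ by a
diffeomorphism $(0,1)\to(0,\infty)$ with $d\log\rho=d\tau/Q$, and
$|L^+|=c/\rho$ for a constant $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a holomorphic chart centred at $y\in\Sigma^-$, with values in
$T_yM=T_y\Sigma^-\oplus N^-_y$ and differential $\mathrm{Id}$ at $y$. Averaging
it over the unit circle gives coordinates $(w,\xi)$, ranging over a product of
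balls, in which $z\cdot(w,\xi)=(w,z\xi)$ for $|z|=1$. Since $v=-Ju$, the same
holds for $0<|z|\le1$. Along $\Sigma^-=\{\xi=0\}$ the $\xi$-directions form the
$1$-eigenspace of $\nabla v$, so they trivialize $N^-$ as a holomorphic
subbundle of $TM|_{\Sigma^-}$.

As $d\tau(v)=Q(\tau)$, every $x\notin\Sigma^+$ is moved into such a chart by a
small $z$. Hence $z\mapsto z\cdot x$ extends holomorphically to $z=0$, and we
put
\[
L^-(x)=\frac d{dz}\Big|_{z=0}z\cdot x.
\]
This mapping satisfies (a), and in each chart it is the identity. It is thus a
local biholomorphism everywhere. It is onto, since any vector of $N^-_y$ can be
scaled into the chart at $y$. It is injective, since two points with the same
image in $N^-_y$ are both moved into that chart by a small $z$. We define $L^+$
in the same way, using $z^{-1}\cdot x$.

A curve from $x$ to $\Sigma^-$ has length at least
$\int_0^{\tau(x)}Q^{-1/2}d\tau$, with equality precisely when it descends along
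the trajectory of $v$. This gives (b).

Finally, $d\tau(u)=0$ and $d\tau(v)=Q(\tau)$ show that $\tau(z\cdot x)$ depends
only on $|z|$ and $\tau(x)$. The Hessian of $\tau$ equals $g$ on $N^-$, so
$\rho(x)^2=\lim_{z\to0}2\tau(z\cdot x)/|z|^2$ depends only on $\tau(x)$. By (a),
$d\rho(v)=\rho$, whence $d\log\rho=d\tau/Q$. Likewise $|L^+|$ is a function of
$\tau$. So is $\rho\,|L^+|$, which by (a) is invariant under the flow of $v$,
and hence constant.
\end{proof}

From now on we identify $M\sm\Sigma^\mp$ with $N^\pm$. A point of $M'$ is then a
nonzero vector in both bundles, and
\begin{equation}\label{inv}
\text{multiplication by $z$ in $N^+$ is division by $z$ in $N^-$.}
\end{equation}

\section{The K\"ahler form}\label{kf}

On $M'$, let $\omega^\pm=(\pi^\pm)^*\omega$, $\cK^\pm=\Ker d\pi^\pm$ and
$\theta=d^c\log\rho$. Using Lemma~\ref{lin}(c), fix a function $f$ on
$(0,\infty)$ with $\rho f'(\rho)=\tau$, so that $d^c[f(\rho)]=\tau\theta$.

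\begin{lemma}\label{form}
Everywhere in $M'$,
\begin{align}
\omega^+-\omega^-&=dd^c\log\rho,\label{dif}\\
\omega&=\omega^-+dd^c[f(\rho)],\label{pot}\\
\omega&=(1-\tau)\,\omega^-+\tau\,\omega^++d\tau\wedge\theta.\label{aff}
\end{align}
\end{lemma}

\begin{proof}
We have $\omega(v,\,\cdot\,)=d^c\tau=Q\theta$, and $\theta$ is
$\C^*$-invariant. Thus $\omega$ and $d(\tau\theta)$ have the same Lie derivative
$d(Q\theta)$ along $v$. Writing $m_t(x)=t\cdot x$, we get, for all $t>0$,
\[
\omega-d(\tau\theta)=m_t^*\omega-d\big((\tau\circ m_t)\,\theta\big).
\]
By Lemma~\ref{lin}(a), $m_t$ tends to $\pi^-$ as $t\to0$ and to $\pi^+$ as
$t\to\infty$, locally uniformly on $M'$ with all derivatives. The two limits
give $\omega-d(\tau\theta)=\omega^-=\omega^+-d\theta$, and all three formulae
follow.
\end{proof}

\begin{corollary}\label{fub}
For $y\in\Sigma^\pm$, the restriction of $\pi^\mp$ to $N^\pm_y\sm\{0\}$
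descends to a holomorphic immersion $F_y:\PP N^\pm_y\to\Sigma^\mp$ with
$F_y^*g=2\FS$.
\end{corollary}

\begin{proof}
Say $y\in\Sigma^-$. The mapping $\pi^+$ is $\C^*$-invariant, and $\omega^-$
vanishes on $N^-_y\sm\{0\}$. There \eqref{dif} reads $\omega^+=dd^c\log\rho$,
with $\rho$ the norm.
\end{proof}

As the $F_y$ are immersions, $\cK^+\cap\cK^-$ is spanned by $v$ and $u$.
Therefore $\cZ=\cK^++\cK^-$ is a holomorphic subbundle of $TM'$, invariant under
$\C^*$. For $y\in\Sigma^\pm$ and $k=\operatorname{rank}N^\mp-1$, we obtain a
holomorphic mapping
\begin{equation}\label{gau}
G_y:\PP N^\pm_y\to\mathrm{Gr}_k(T_y\Sigma^\pm),\qquad
G_y[x]=d\pi^\pm_x(\cK^\mp_x)=d\pi^\pm_x(\cZ_x).
\end{equation}

\begin{corollary}\label{cst}
For either fixed sign, \eqref{int} holds if and only if $G_y$ is constant for
every $y\in\Sigma^\pm$.
\end{corollary}

\begin{proof}
Since $\cK^\pm$ are integrable, Remark~\ref{proj} shows that both conditions
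amount to $[\cK^+,\cK^-]\subseteq\cZ$.
\end{proof}

\section{Examples: CP triples and their horizontal extensions}\label{ex}

Let $V^\pm$ be nonzero Hermitian vector spaces. A \emph{CP triple} consists of
$\PP(V^-\oplus V^+)$, a K\"ahler metric invariant under
$\mathrm U(V^-)\times\mathrm U(V^+)$, and an invariant function $\tau$ whose
gradient has the flow $[\xi:\eta]\mapsto[\xi:e^{at}\eta]$ for some $a>0$. The
orbits of the group are the levels of $|\eta|/|\xi|$, and $\tau$ increases
strictly with this ratio. Hence $Q$ is a function of $\tau$, condition
\eqref{trp} holds, and $\Sigma^\pm=\PP V^\pm$.

\begin{definition}\label{hor}
Fix a CP triple, with its constants $\tau_\pm$ and $a$. A \emph{horizontal
extension} of it is a compact K\"ahler manifold $(M,g)$ with a function $\tau$
and a holomorphic bundle projection $\pi:M\to B$, as follows. Locally over $B$
one has $M=\PP(E^-\oplus E^+)$, for Hermitian holomorphic vector bundles $E^\pm$
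of ranks $\dim V^\pm$, in such a way that:
\begin{enumerate}
\item[(a)] unitary isomorphisms $E^\pm_b\to V^\pm$ identify each fibre
$\pi^{-1}(b)$, carrying the restrictions of $g$ and $\tau$, with the given CP
triple;
\item[(b)] the horizontal distribution $\cH$ induced by the Chern connection of
$E^-\oplus E^+$ is $g$-orthogonal to the fibres;
\item[(c)] the K\"ahler metrics $h^\pm$ induced on $\Sigma^\pm=\PP E^\pm$ make
$\cH$ orthogonal to the fibres $\PP E^\pm_b$, and equal
$2(\tau_+-\tau_-)a^{-1}\FS$ on them;
\item[(d)] on $\cH$, at points of $M'$,
\[
(\tau_+-\tau_-)\,g=(\tau-\tau_-)\,h^++(\tau_+-\tau)\,h^-,
\]
where $h^+$ and $h^-$ are pulled back under the mappings sending $[\xi:\eta]$ to
$[0:\eta]$ and to $[\xi:0]$.
\end{enumerate}
\end{definition}

This is the notion of \cite[Section 17]{DP}, with the bundle written in the
local form described there. In that paper's terms, (a) makes $M$ a holomorphic
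bundle of CP triples and $\cH$ is its Chern connection. The metric is
\emph{defined} there on $M'$ by (a), (b) and (d), starting from metrics $h^\pm$
as in (c), and is assumed to have a K\"ahler extension to $M$.

\begin{lemma}\label{easy}
Every horizontal extension is a triple satisfying \eqref{int}.
\end{lemma}

\begin{proof}
By (a), $\tau$ is a function of $|\eta|/|\xi|$, so it is constant along $\cH$.
By (b), its gradient is then the fibrewise gradient, with the holomorphic flow
$[\xi:e^{at}\eta]$, and $Q$ is the same function of $\tau$ as in the CP triple.
This gives \eqref{trp}. By Lemma~\ref{lin}(b), $\pi^+$ and $\pi^-$ send
$[\xi:\eta]$ to $[0:\eta]$ and $[\xi:0]$. Hence $\cZ=\Ker d\pi$ on $M'$.
\end{proof}

\section{Homogeneous coordinates}\label{hc}

In this section $(M,g,\tau)$ is a triple satisfying \eqref{int}.

\begin{lemma}\label{base}
There is a holomorphic submersion $\pi$ of $M$ onto a compact complex manifold
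$B$ such that $\pi=\pi\circ\pi^\pm$ on $M\sm\Sigma^\mp$ and, with
$\Sigma^\pm_b=\Sigma^\pm\cap\pi^{-1}(b)$,
\begin{equation}\label{iso}
F_y:(\PP N^\mp_y,2\FS)\to\Sigma^\pm_b\quad\text{is a biholomorphic isometry
for all }y\in\Sigma^\mp_b.
\end{equation}
\end{lemma}

\begin{proof}
By Remark~\ref{proj}, $\cZ$ projects onto a holomorphic foliation of
$\Sigma^\pm$. For $y\in\Sigma^\mp$, the image of $dF_y$ at $[x]$ is
$d\pi^\pm_x(\cZ_x)$. So $F_y$ is a local biholomorphism into a leaf and, by
compactness, the universal covering of that leaf. Every deck transformation has
a fixed point, so $F_y$ is a biholomorphism onto the leaf. All leaves arise in
this way, since $\pi^\pm(M')=\Sigma^\pm$. By Remark~\ref{reeb} they are the
fibres of a holomorphic submersion $p^\pm:\Sigma^\pm\to B^\pm$.

The surjective submersions $p^\pm\circ\pi^\pm:M'\to B^\pm$ have connected
fibres and the same vertical distribution $\cZ$. They thus have the same
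fibres, which identifies $B^+$ and $B^-$ with one complex manifold $B$. The
mappings $p^\pm\circ\pi^\pm:M\sm\Sigma^\mp\to B$ now agree on $M'$, and together
they form $\pi$.
\end{proof}

\begin{lemma}\label{coo}
Each point of $B$ has a neighborhood $U$ with Hermitian holomorphic vector
bundles $E^\pm$ over it, and a biholomorphic identification
$\pi^{-1}(U)=\PP(E^-\oplus E^+)$ over $U$, under which
\begin{equation}\label{mod}
\begin{gathered}
\pi^-[\xi:\eta]=[\xi:0],\qquad\pi^+[\xi:\eta]=[0:\eta],\\
z\cdot[\xi:\eta]=[\xi:z\eta],\qquad\rho=|\eta|/|\xi|,
\end{gathered}
\end{equation}
and $g$ restricts to $2\FS$ on $\Sigma^\pm_b=\PP E^\pm_b$.
\end{lemma}

\begin{proof}
Choose a local holomorphic section $s:U\to M'$ of $\pi$, and let
$E^\pm=(\pi^\mp\circ s)^*N^\mp$. In other words, $E^-_b$ and $E^+_b$ are the
fibres of $\pi^+$ and of $\pi^-$ through $s(b)$. They are vector spaces, and
also subsets of $\pi^{-1}(b)$. By Lemma~\ref{lin}(c), the formulae
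\[
|\xi|=\rho(s(b))/\rho(\xi),\qquad|\eta|=\rho(\eta),
\]
for nonzero $\xi\in E^-_b$ and $\eta\in E^+_b$, define Hermitian norms. On each
fibre they are constant multiples of the norms given by $g$.

Let $\xi\in E^-_b\sm\{0\}$ and $y=\pi^-(\xi)$. By \eqref{iso}, $\pi^+$ maps both
$\PP E^+_b$ and $\PP N^-_y$ isometrically onto $\Sigma^+_b$. The lines spanned
by $s(b)\in E^+_b$ and by $\xi\in N^-_y$ have the same image, as $s(b)$ and
$\xi$ lie in one fibre of $\pi^+$. Hence there is a unique linear isomorphism
\[
A_\xi:E^+_b\to N^-_y\quad\text{with}\quad A_\xi s(b)=\xi\quad\text{and}\quad
\pi^+(A_\xi\eta)=\pi^+(\eta)\ \text{ for }\eta\ne0,
\]
and it is a multiple of a unitary one.

This isomorphism depends holomorphically on $(b,\xi)$. Indeed, by \eqref{iso},
$(\pi^-,\pi^+):\PP N^-\to\Sigma^-\times_B\Sigma^+$ is a holomorphic bijection,
and its inverse sends $(\pi^-(\xi),\pi^+(\eta))$ to $[A_\xi\eta]$. So, in local
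trivializations, the class of $A_\xi$ in $\mathrm{PGL}$ is holomorphic in
$(b,\xi)$. It has local holomorphic lifts to $\mathrm{GL}$, and the condition
$A_\xi s(b)=\xi$ fixes the scalar factor holomorphically.

By \eqref{inv}, $A_{z\xi}=z^{-1}A_\xi$, where $z\xi$ is formed in $E^-$. Thus
\[
\Psi[\xi:\eta]=A_\xi\eta
\]
is well defined and holomorphic on the subset $\xi\ne0$ of
$\PP(E^-\oplus E^+)$. It maps this subset bijectively onto
$\pi^{-1}(U)\sm\Sigma^+$, because $[\xi]\mapsto\pi^-(\xi)$ is a bijection
$\PP E^-_b\to\Sigma^-_b$ by \eqref{iso}, and each $A_\xi$ is an isomorphism.
Since $A_\xi$ multiplies $\rho$ by $\rho(\xi)/\rho(s(b))=1/|\xi|$, the point
$x=\Psi[\xi:\eta]$, for nonzero $\xi$ and $\eta$, has
\begin{equation}\label{psi}
\pi^-(x)=\pi^-(\xi),\qquad\pi^+(x)=\pi^+(\eta),\qquad\rho(x)=|\eta|/|\xi|.
\end{equation}
Viewed in $N^+$, it is a vector of length $c|\xi|/|\eta|$ at $\pi^+(\eta)$.
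Setting $\Psi[0:\eta]=\pi^+(\eta)$ therefore extends $\Psi$ continuously, and
hence holomorphically, to $\PP(E^-\oplus E^+)$. On $\PP E^\pm_b$ it is one of
the isometries \eqref{iso}. So $\Psi$ is a holomorphic bijection onto
$\pi^{-1}(U)$, and \eqref{mod} follows from \eqref{psi} and linearity of
$A_\xi$.
\end{proof}

\section{The classification theorem}\label{ct}

\begin{theorem}[Derdzinski--Piccione]\label{main}
A triple \eqref{trp} satisfies \eqref{int} if and only if it is a horizontal
extension of a CP triple. In particular, $M$ is then a holomorphic bundle of
complex projective spaces of positive dimension.
\end{theorem}

\begin{proof}
One implication is Lemma~\ref{easy}. For the other, assume \eqref{int} and use
Lemma~\ref{coo}. Pull all forms back to the subset of $E^-\oplus E^+$ on which
$\xi\ne0$ and $\eta\ne0$. As $\rho=|\eta|/|\xi|$, identity \eqref{dif} becomes
\[
\omega^--dd^c\log|\xi|=\omega^+-dd^c\log|\eta|.
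\]
By \eqref{mod}, in local trivializations the left-hand side involves neither
$\eta$ nor its differentials, and the right-hand side neither $\xi$ nor its
differentials. Both are therefore the pullback of a $2$-form $\beta$ on $U$, and
\eqref{pot} yields
\begin{equation}\label{fin}
\omega=\beta+dd^c\big[\log|\xi|+f(|\eta|/|\xi|)\big].
\end{equation}
We now read off the conditions of Definition~\ref{hor}. By continuity, (a) and
(b) need only be checked on $M'$.

On a fibre, $\beta$ vanishes, and $\omega$ and $\tau$ are expressed through the
two norms by formulae independent of $b$ and $U$. So any unitary isomorphisms
$E^\pm_b\to E^\pm_{b'}$, with $b'=b$ allowed, preserve the restrictions of $g$
and $\tau$. The field $v$ has the flow $[\xi:e^t\eta]$ and, being tangent to the
fibres, is the fibrewise gradient of $\tau$. Hence the fibres are copies of a
single CP triple, with the constants \eqref{nrm}. This is (a).

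By Remark~\ref{normal}, \eqref{fin} has no mixed components, which is (b).
Condition (c) follows from (b) and the last clause of Lemma~\ref{coo}, as $\cH$
is tangent to $\PP E^\pm$. Finally, $d\tau$ and $\theta$ vanish on $\cH$, since
$\cH$ is $J$-invariant and $\rho$ is constant along it. Thus \eqref{aff}
restricted to $\cH$ is (d).
\end{proof}

\section{Totally geodesic immersions}\label{ti}

Condition \eqref{int} is no longer assumed.

\begin{theorem}[Derdzinski--Piccione]\label{imm}
For any triple \eqref{trp} and $y\in\Sigma^\pm$, the inclusion of the fibre
$N^\pm_y$ of $\pi^\pm$ extends to a totally geodesic holomorphic immersion
$\PP(\C\oplus N^\pm_y)\to M$. On the hyperplane at infinity it equals the
mapping $F_y:\PP N^\pm_y\to\Sigma^\mp$ induced by $\pi^\mp$. The latter is a
totally geodesic holomorphic immersion, with
$F_y^*g=2(\tau_+-\tau_-)a^{-1}\FS$.
\end{theorem}

\begin{proof}
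Say $y\in\Sigma^-$, and take a normal trivialization $(w^\mu,\xi^j)$ of $N^-$ at
$y$. By \eqref{pot} and Remark~\ref{normal}, $g_{j\bar\mu}=0$ along the fibre
$w=0$. As $g$ is K\"ahler, $\nabla_{\partial_{\bar k}}\partial_j=0$ and
$g(\nabla_{\partial_k}\partial_j,\partial_{\bar\mu})=\partial_kg_{j\bar\mu}=0$
there. So the fibre is totally geodesic.

For $x\in N^-_y\sm\{0\}$, send $[z:x]$ to the product $zx$ formed in $N^+$. By
\eqref{inv}, this extends the inclusion holomorphically. At $z=0$ it equals the
immersion $F_y$ of Corollary~\ref{fub}, and its $z$-derivative is a nonzero
vector normal to $\Sigma^+$. The extension is thus an immersion, totally
geodesic by continuity. The hyperplane $z=0$ is a component of the fixed set of
the circle action, which preserves the induced metric. It is therefore totally
geodesic as well.
\end{proof}

\section{The dichotomy}\label{dt}

As in \cite[Section 18]{DP}, the point is that $G_y[\xi]$ is cut out by
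equations linear in $\xi$. We extract them from \eqref{dif}.

\begin{theorem}[Derdzinski--Piccione]\label{dic}
If a triple \eqref{trp} satisfies \eqref{int}, the mappings \eqref{gau} are
constant for all $y\in\Sigma^+\cup\Sigma^-$. Otherwise all of them are
nonconstant holomorphic embeddings.
\end{theorem}

\begin{proof}
By Corollary~\ref{cst} and symmetry, it suffices to show that if $G=G_y$ is not
a nonconstant embedding for one $y\in\Sigma^-$, then the mappings \eqref{gau}
are constant at all points of $\Sigma^-$. We may assume that
$\operatorname{rank}N^-\ge2$, so that $G$ is not an embedding.

Take a normal trivialization of $N^-$ at $y$, and write
$\omega^-=i\sum h_{\mu\bar\nu}\,dw^\mu\wedge d\bar w^\nu$. Let $Z$ be the
Hermitian form on $N^-_y\otimes T_y\Sigma^-$ with the components
$\delta_{jk}h_{\mu\bar\nu}+\partial_\mu\partial_{\bar\nu}\gamma_{j\bar k}$ at
$w=0$. By \eqref{dif} and Remark~\ref{normal}, the Hermitian form of $\omega^+$
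at $(0,\xi)$ has no mixed components, and its horizontal block is
$|\xi|^{-2}Z(\xi\otimes X,\xi\otimes X')$. Its null space is $\cK^+$.
Consequently, $X\in G[\xi]$ if and only if
\[
Z(\xi\otimes X,\xi\otimes X')=0\quad\text{for all }X'\in T_y\Sigma^-.
\]
Since $G$ is holomorphic, any such $X$ extends to a local holomorphic function
$\xi\mapsto X(\xi)\in G[\xi]$. Applying $\partial/\partial\bar\xi^k$ to the last
equation affects only the second argument of $Z$, and shows that
$\xi\otimes X$ lies in the null space $\Ker Z$. Hence
\begin{equation}\label{ker}
G[\xi]=\{X:\xi\otimes X\in\Ker Z\}.
\end{equation}

As $G$ is not an embedding, there are linearly independent $\xi,\eta\in N^-_y$
such that either $G[\xi]=G[\eta]$, or the derivative of $G$ at $\xi$ in the
direction of $\eta$ is zero. In the second case, the corresponding derivative
$\dot X$ of any $X(\xi)$ as above lies in $G[\xi]$, while
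$\eta\otimes X+\xi\otimes\dot X\in\Ker Z$ by \eqref{ker}. In both cases,
$\eta\otimes G[\xi]\subseteq\Ker Z$. By \eqref{ker}, all values of $G$ on the
projective line through $[\xi]$ and $[\eta]$ contain $G[\xi]$. They have equal
dimensions, so $G$ is constant on this line.

A holomorphic mapping of a projective line into a Grassmannian is constant
exactly when its degree under the Pl\"ucker embedding is zero. The lines in the
fibres of $\PP N^-$ form a connected family, so \eqref{gau} has the same degree
on all of them. It is therefore constant on every such line, and hence on every
fibre.
\end{proof}

\end{document}
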